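\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\V}{\mathcal V}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}

\title{The total path length of split trees with unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broutin and Holmgren proved a limit law for the total path length of split trees of bounded degree. We remove the bound on the degree and find the exact range of validity of their theorem. If the entropy $H$ of the split vector is almost surely finite, then the path length, centered at its mean and divided by the number of items, has a limit law if and only if $\E[H\ln^+H]<\infty$. The convergence then holds almost surely and in $L^1$. For arbitrary split vectors, we give necessary and sufficient conditions for tightness and for convergence in probability. With another deterministic centering, the path length is tight for every split tree, and converges almost surely whenever $\E H<\infty$. No moment of $H$ of order less than one is enough for convergence, whatever the centering.
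\end{abstract}

\section{Introduction}

This paper is about the sum of the depths of the items in the random split trees of Devroye \cite{Dev}, when a node may have arbitrarily many children. Split trees of bounded degree include binary and $m$-ary search trees, quad trees and tries. Without the bound, the model also contains recursive trees and linear preferential attachment trees \cite{Jan}, as well as Plancherel trees \cite{Zha}.

For bounded degree, Broutin and Holmgren \cite{BH} showed that the path length, centered at its mean and divided by the number $n$ of items, converges in distribution. The limit solves a fixed point equation whose toll is an affine function of the entropy $H$ of the split vector. Their argument needs a two-term expansion of the mean and a contraction in $L^2$. Both can fail for unbounded degree, where $H$ may have any tail.

We show that the limit law itself can fail, and that the picture resembles the one for supercritical branching processes. As in the Kesten--Stigum theorem \cite{KS}, the mean is the right centering exactly under an $L\log L$ condition, here on $H$. As in the Seneta--Heyde theorem \cite{Hey,Sen}, a first moment suffices if the centering is changed. Beyond the first moment convergence may be lost, but the fluctuations are never of larger order than $n$.

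\paragraph{Plan of the paper.}
Section~\ref{sec:model} describes the model and earlier work, and states the results. In Section~\ref{sec:ideal} we introduce an ideal path length that depends only on the split vectors, and reduce the theorems to five propositions. These are proved in Sections~\ref{sec:transfer}--\ref{sec:exp}. Section~\ref{sec:concl} discusses another extension suggested in \cite{BH}, and what remains open.

\section{Split trees of unbounded degree: Notation and background}\label{sec:model}

Let $2\le b\le\infty$. The nodes are the finite words on an alphabet with $b$ letters. The root is $\varnothing$, the children of $u$ are the words $ui$, and $|u|$ is the depth of $u$. Every node $u$ carries an independent copy $\V_u$ of a random probability vector $\V=(V_i)_i$ with $b$ components. Throughout, we assume only that
\[
p:=\P(\exists i: V_i=1)<1.
\]
Fix integers $s\ge1$, $0\le s_0\le s$ and $s_1\ge0$ with $bs_1\le s+1-s_0$. If $b=\infty$, this means $s_1=bs_1=0$. The tree $T^n$ is described by the numbers $n_u$ of items in the subtrees, with $n_\varnothing=n$. A node with $n_u\le s$ keeps all its items. A node with $n_u>s$ keeps $s_0$ of them and, given the split vectors and independently of the other splits,
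\begin{equation}\label{eq:mult}
(n_{ui})_i\ \text{ has the law of }\ \operatorname{Mult}(n_u-s_0-bs_1;\V_u)+(s_1,s_1,\dots).
\end{equation}
The total path length and its normalized version are
\[
\Psi_n=\Psi(T^n)=\sum_{u\ne\varnothing}n_u,\qquad X_n=\frac{\Psi_n-\E\Psi_n}{n}.
\]

Given $\V$, let $\xi=-\ln V_i$ with probability $V_i$. Put
\[
H=-\sum_iV_i\ln V_i=\E[\xi\mid\V],\qquad \mu=\E H=\E\xi\in(0,\infty].
\]
If $\mu<\infty$, let $C(\V)=1-H/\mu$. Define lengths by $L_\varnothing=1$ and $L_{ui}=L_u(\V_u)_i$, and let $S_u=-\ln L_u$. Terms carrying a factor $V_i=0$ or $L_u=0$ are read as zero.

\begin{example}[Poisson--Dirichlet splits]
For $s=s_0=1$, suitable Poisson--Dirichlet vectors give recursive, linear preferential attachment and Plancherel trees \cite{Jan,Zha}. Here $e^{-\xi}$ has a beta law, so $H$ has a finite exponential moment.
\end{example}

\begin{example}[Equal parts]\label{ex:equal}
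Let $\V=(1/B,\dots,1/B,0,\dots)$ for a random integer $B\ge2$. Then $H=\xi=\ln B$, whose tail may be arbitrarily heavy.
\end{example}

\paragraph{An algorithmic point of view.}
We realize all the $T^n$ on one probability space by keeping the split vectors fixed and inserting the items one at a time, as in \cite[Section~2]{BH}. Only two properties of this construction are used: \eqref{eq:mult} holds for each $n$, and $\Psi_n$ is nondecreasing in $n$.

\paragraph{Background and previous work.}
The limit law for binary search trees is due to R\'egnier \cite{Reg} and R\"osler \cite{Ros}. For $b<\infty$, Neininger and R\"uschendorf \cite{NR} proved that $X_n$ converges in distribution if the mean has a suitable expansion. The limit is the centered, square integrable solution of
\begin{equation}\label{eq:fix}
X\eqd\sum_iV_iX^{(i)}+C(\V),
\end{equation}
where the $X^{(i)}$ are independent copies of $X$, independent of $\V$. Munsonius \cite{Mun} obtained the expansion under a density assumption, and Broutin and Holmgren \cite[Theorem~2.1]{BH} proved the limit law for all finite $b$. Equations such as \eqref{eq:fix}, and the exponential moments of their solutions, are studied in \cite{AD,AM}.

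For unbounded degree, the results on path length that we know of concern particular growth rules. Recursive trees are treated in \cite{DF,Mah}, and Sulzbach \cite{Sul} studies the almost sure limit and the error term for a family that includes plane-oriented recursive trees. Split trees with $b=\infty$ were introduced by Janson \cite{Jan}, who proved an almost sure limit theorem for the number of common ancestors summed over pairs of nodes. Their height was recently determined by Zhang \cite{Zha}.

Our main result covers every split vector of almost surely finite entropy. Let $\lambda_+=\ln(1/p)\in(0,\infty]$ and, if $\mu<\infty$, let $\lambda_-=\sup\{\theta\ge0:\E e^{\theta H/\mu}<\infty\}$.

\begin{theorem}\label{thm:main}
Let $b\le\infty$ and suppose that $H<\infty$ almost surely.
\begin{enumerate}
\item[(i)] If $\E[H\ln^+H]<\infty$, then
\[
X_n\to X:=\sum_{k\ge0}\sum_{|u|=k}L_uC(\V_u)\qquad\text{almost surely and in }L^1.
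\]
The law of $X$ is the only integrable centered solution of \eqref{eq:fix}. For $-\lambda_-<\theta<\lambda_+$ we have $\E e^{\theta X_n}\to\E e^{\theta X}<\infty$. For $\theta<-\lambda_-$ and for $\theta\ge\lambda_+$ we have $\E e^{\theta X_n}\to\E e^{\theta X}=\infty$.
\item[(ii)] If $\E[H\ln^+H]=\infty$, then $X_n\to+\infty$ in probability, and almost surely if $\mu<\infty$.
\end{enumerate}
\end{theorem}

The dichotomy is a special case of a criterion with no hypothesis on $H$. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and define
\begin{align*}
U(t)&=\sum_{k\ge0}\P(\xi_1+\dots+\xi_k\le t),&
A_t=A_t(\V)&=\sum_iV_i\bigl(U(t)-U(t+\ln V_i)\bigr),\\
\Phi(y)&=\int(y-e^x)^+\,dU(x)=\int_0^yU(\ln v)\,dv,&
\Gamma(t)&=\E\Phi(A_t).
\end{align*}

\begin{theorem}\label{thm:crit}
The following hold for every split tree.
\begin{enumerate}
\item[(i)] The sequence $(X_n-\Gamma(\ln n))/\sqrt{1+\Gamma(\ln n)}$ is tight. In particular, $(X_n)$ is tight if and only if $\Gamma(\ln n)$ is bounded.
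\item[(ii)] $X_n$ converges in probability to a finite limit if and only if $A_{\ln n}$ converges in probability and $\Gamma(\ln n)$ has a finite limit.
\end{enumerate}
\end{theorem}

When $X_n$ diverges, it does so because rare splits of large entropy pull the mean below the typical value. A centering that gives little weight to these splits does better. Fix $\lambda\in(0,\lambda_+)$ for the rest of the paper, and set
\[
c_n=\lambda^{-1}\ln\E e^{\lambda\Psi_n/n}.
\]

\begin{theorem}\label{thm:SH}
\begin{enumerate}
\item[(i)] For every split tree there is $n_0$ such that $c_n$ is finite for $n\ge n_0$ and $(\Psi_n/n-c_n)_{n\ge n_0}$ is tight.
\item[(ii)] If $\mu<\infty$, then $\Psi_n/n-c_n$ converges almost surely, and the limit solves \eqref{eq:fix}.
\item[(iii)] For each $\gamma\in(0,1)$ there is a split vector with $\E H^\gamma<\infty$ such that $\Psi_n/n-c'_n$ converges in distribution for no sequence of constants $c'_n$.
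\end{enumerate}
\end{theorem}

\paragraph{Discussion and remarks about the assumptions.}
(i) If $b<\infty$, then $H\le\ln b$, so Theorem~\ref{thm:main} contains the limit law of \cite{BH}, and $\lambda_-=\infty$. It also corrects one point: the exponential moments of all orders asserted there are finite only when $p=0$.

(ii) By orthogonality, $\Var X=\mu^{-2}\Var(H)/(1-\E\sum_iV_i^2)$, which may be infinite. The limit vanishes exactly when $H$ is constant.

(iii) We show that $\E\Psi_n=nU(\ln n)+O(n)$. If $\mu<\infty=\E\xi^2$, then $U(t)-t/\mu$ is unbounded, so the expansion of the mean used in \cite{BH,NR} is false. Theorem~\ref{thm:main}(i) may still apply, as Example~\ref{ex:equal} shows.

(iv) Theorem~\ref{thm:main}(ii) needs $H<\infty$. Let $\V$ be a fixed vector of infinite entropy or $(\frac12,\frac12,0,\dots)$, with equal probabilities. Then $A_t\le2$ and $A_t\to2\cdot\one{H=\infty}$, so $X_n$ converges by Theorem~\ref{thm:crit}.

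\section{The ideal path length}\label{sec:ideal}

From now on, $K$ denotes a finite constant that may depend on the model and on fixed parameters, and may change from line to line.

\subsection{The renewal structure}

We use the following classical facts \cite[Chapter~XI]{Fel}, with $1/\infty=0$. Let $d$ be the span of $\xi$, with $d=0$ in the nonlattice case. Any closed interval of length $h$ has $dU$-mass at most $U(h)\le K(1+h)$, and $U(t)/t\to1/\mu$. Blackwell's theorem states that $U(t)-U(t-h)\to h/\mu$, for all $h\ge0$ if $d=0$ and for $h\in d\mathbb N$ otherwise. The key renewal theorem states that, for directly Riemann integrable $z$, the function $\int z(t-x)\,dU(x)$ is bounded and equals $\varpi(t)+o(1)$. Here $\varpi$ is $d$-periodic, constant if $d=0$, and zero if $\mu=\infty$.

Summing over unit intervals gives, for $y\ge0$ and $\gamma\in\{\frac12,1\}$,
\begin{equation}\label{eq:elem}
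\int e^{-x}(y\wedge e^x)^2\,dU(x)\le Ky,\qquad \int e^{\gamma x}\one{e^x\le y}\,dU(x)\le Ky^\gamma.
\end{equation}
Since $\V_u$ is independent of $L_u$, the definition of $\xi$ yields, for $f\ge0$,
\begin{equation}\label{eq:first}
\E\sum_uL_uf(S_u,\V_u)=\int\E f(x,\V)\,dU(x).
\end{equation}
If instead $\E f(x,\V)=0$ for all $x$, then two distinct terms are orthogonal, as one sees by integrating first over the split vector of the deeper node. Hence, whenever the right side is finite,
\begin{equation}\label{eq:second}
\E\Bigl(\sum_uL_uf(S_u,\V_u)\Bigr)^2=\int e^{-x}\,\E f(x,\V)^2\,dU(x).
\end{equation}

Replacing $n_u$ by $nL_u$ suggests comparing $\Psi_n/n$ with $Y(\ln n)$, where
\[
Y(t)=\sum_uL_u\one{S_u\le t},\qquad \E Y(t)=U(t).
\]
We call $Y$ the \emph{ideal path length}. For $r\ge0$, the set $\mathcal T_r=\{u:S_u\le r\}$ has at most $e^rY(r)<\infty$ elements. As in \cite{BH}, let $R_r$ be the set of nodes outside $\mathcal T_r$ whose parent is in $\mathcal T_r$. Then $\sum_{u\in R_r}L_u=1$, and $L_u<e^{-r}$ on $R_r$. For $t\ge r$,
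\begin{equation}\label{eq:branch}
Y(t)=Y(r)+\sum_{u\in R_r}L_uY_u(t-S_u).
\end{equation}
The $Y_u$ are independent copies of $Y$, given the $\sigma$-field $\mathcal F_r$ generated by $\mathcal T_r$ and its split vectors.

For $t\ge0$ we have $0\le A_t\le U(t)$, and the renewal equation gives $\E A_t=1$. So $\Var A_t\le U(t)$. The sum $\sum_{u\in\mathcal T_t}L_uA_{t-S_u}(\V_u)$ telescopes to $U(t)$, whence
\begin{equation}\label{eq:mart}
Y(t)-U(t)=\sum_{u\in\mathcal T_t}L_u\bigl(1-A_{t-S_u}(\V_u)\bigr).
\end{equation}
By \eqref{eq:second} and then \eqref{eq:branch}, for $t\ge r\ge 0$,
\begin{equation}\label{eq:var}
\Var Y(t)\le KU(t),\qquad
\E\Bigl(Y(t)-Y(r)-\sum_{u\in R_r}L_uU(t-S_u)\Bigr)^2\le K(1+t)e^{-r}.
\end{equation}

\subsection{Plan of the proofs}

The first proposition justifies the comparison with $Y$.

\begin{prop}\label{p:transfer}
The sequence $\E\Psi_n/n-U(\ln n)$ is bounded. Moreover, $X_n-(Y(\ln n)-U(\ln n))\to0$ in $L^1$, and almost surely if $\mu<\infty$.
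\end{prop}

The next three describe $Y$. For $t\ge0$, let $Z_t=\sum_uL_u(1-A_t(\V_u))$, which converges in $L^2$ by \eqref{eq:second}. With $Z_t^{(i)}$ defined in the same way in the $i$th subtree of the root, and $\V=\V_\varnothing$,
\begin{equation}\label{eq:Zrec}
Z_t=1-A_t(\V)+\sum_iV_iZ_t^{(i)}.
\end{equation}
Define $J_t$ and $I_t$ by
\[
J_t=\sum_u\bigl(L_uA_t(\V_u)-1\bigr)^+,\qquad Z_t=\Gamma(t)+I_t-J_t.
\]
By \eqref{eq:first}, $\E J_t=\Gamma(t)$. For $t<0$ we have $A_t=J_t=\Gamma(t)=0$, and we set $I_t=0$.

\begin{prop}\label{p:mean}
We have $Y(t)-U(t)-Z_t\to0$ in $L^2$. For all real $t,t'$, with $\eps=\E|A_t-A_{t'}|$,
\[
\E(I_t-I_{t'})^2\le K\bigl(1+\Gamma(t)+\Gamma(t')\bigr)\eps,\qquad \E|J_t-J_{t'}|^{1/2}\le K\sqrt\eps.
\]
\end{prop}

\begin{prop}\label{p:tight}
The function $c(t)=\lambda^{-1}\ln\E e^{\lambda Y(t)}$ is finite. Let $W_t=Y(t)-c(t)$.
\begin{enumerate}
\item[(i)] As $x\to\infty$, $\sup_{t\ge0}\E[|W_t|\wedge x]$ is $O(\ln x)$, and is $o(\ln x)$ if $\mu=\infty$. In particular, $(W_t)$ is tight.
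\item[(ii)] If $\mu<\infty$, then $W_t$ converges almost surely as $t\to\infty$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p:counter}
Let $0<\alpha<1$. In Example~\ref{ex:equal}, take $B=2^\nu$ with $\E z^\nu=1-(1-z)^\alpha$. Then $Y(t)-y(t)$ converges in distribution for no deterministic function $y$.
\end{prop}

The last one supplies uniform integrability.

\begin{prop}\label{p:exp}
\begin{enumerate}
\item[(i)] If $0<\theta<\lambda_+$, then $\limsup_n\E e^{\theta(\Psi_n/n-c(\ln n))}<\infty$.
\item[(ii)] If $\mu<\infty$ and $0<\theta<\lambda_-$, then $\sup_n\E e^{-\theta X_n}<\infty$.
\end{enumerate}
\end{prop}

We first deduce the theorems. By Propositions~\ref{p:transfer} and~\ref{p:mean}, $X_n-Z_{\ln n}\to0$ in $L^1$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Taking $t'<0$ in Proposition~\ref{p:mean} gives $\E I_t^2\le K(1+\Gamma(t))$ and $\E J_t^{1/2}\le K$. This proves (i).

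For (ii), let $t$ run through the values $\ln n$. Either side of the equivalence implies that $\Gamma(t)$ is bounded, so assume this. Then $(Z_t)$ is bounded in $L^1$, and $(A_t)$ is uniformly integrable because $\Phi(y)/y\to\infty$.

If $A_t$ converges in probability, it therefore converges in $L^1$. By Proposition~\ref{p:mean}, $Z_t-\Gamma(t)$ then converges in probability, so $Z_t$ converges if and only if $\Gamma(t)$ does.

It remains to show that convergence of $Z_t$ forces that of $A_t$. If $Z_t$ converges in probability, so does each term of the sum in \eqref{eq:Zrec}. The terms with $i>k$ have total $L^1$ norm at most $K\E\sum_{i>k}V_i$, uniformly in $t$. So the sum converges in probability, and hence so does $A_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SH}]
Let $\hat c_n=c(\ln n)+\E\Psi_n/n-U(\ln n)=c(\ln n)+O(1)$. By Proposition~\ref{p:transfer}, $\Psi_n/n-\hat c_n-W_{\ln n}\to0$ in probability, and almost surely if $\mu<\infty$. So $\Psi_n/n-\hat c_n$ is tight, and converges almost surely if $\mu<\infty$. By Proposition~\ref{p:exp}(i), the variables $e^{\lambda(\Psi_n/n-\hat c_n)}$, $n\ge n_0$, are uniformly integrable. Thus $c_n-\hat c_n$ is bounded, and converges if $\mu<\infty$. This gives (i) and the convergence in (ii).

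Let $\mu<\infty$ and $W=\lim W_t$. The variables $Z_t^*=Z_t+U(t)-c(t)$ satisfy \eqref{eq:Zrec} and tend to $W$ in probability. For large $t$ they satisfy $\E[|Z_t^*|\wedge x]\le K\ln(ex)$ for all $x\ge1$. Hence
\[
\E\Bigl[1\wedge\sum_{i>k}V_i|Z_t^{*(i)}|\Bigm|\V\Bigr]\le K\sum_{i>k}V_i\ln(e/V_i),
\]
which tends to $0$ as $k\to\infty$, uniformly in large $t$. So we may pass to the limit term by term in \eqref{eq:Zrec}. By Blackwell's theorem and dominated convergence,
\begin{equation}\label{eq:Alim}
A_t\le K(1+H)\quad\text{and}\quad A_t\to H/\mu\qquad\text{almost surely on }\{H<\infty\},
\end{equation}
whether or not $\mu$ is finite. Therefore $W$ solves \eqref{eq:fix}, and so do its translates.

For (iii), use Proposition~\ref{p:counter} with $\alpha>\gamma$. There $\P(H>x)\asymp x^{-\alpha}$, and $Y(t)=Y(\ln n)$ for $n=2^{\lfloor t/\ln2\rfloor}$. By Proposition~\ref{p:transfer}, a convergent centering for $\Psi_n/n$ would give one for $Y(t)$.
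\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu<\infty$, then $\Phi(y)\sim\mu^{-1}y\ln y$ as $y\to\infty$.

Suppose that $\E[H\ln^+H]<\infty$. By \eqref{eq:Alim}, $A_t\to H/\mu$ in $L^1$ and $\Gamma(t)\to\E\Phi(H/\mu)<\infty$. So $I_t$ converges in $L^2$. The terms of $J_t$ converge, and are dominated by terms whose sum has mean $\E\Phi(K(1+H))<\infty$. So $J_t$ converges in $L^1$. Hence $Z_t$ and $X_n$ have a common $L^1$ limit $X$, which is centered and, by \eqref{eq:Zrec}, solves \eqref{eq:fix}. Its conditional mean given $(\V_u)_{|u|<k}$ is $\sum_{|u|<k}L_uC(\V_u)$, so martingale convergence gives the series for $X$.

Any integrable centered solution $X'$ has the law of $\sum_{|u|<k}L_uC(\V_u)+\sum_{|u|=k}L_uX'_u$, with independent copies $X'_u$. Split $X'$ into a bounded centered variable and one of small $L^1$ norm, and use $\E\sum_{|u|=k}L_u^2\to0$. This shows that the last sum tends to $0$ in $L^1$. Thus $X'\eqd X$.

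Suppose now that $\E[H\ln^+H]=\infty$. If $\mu<\infty$, Fatou's lemma gives $\Gamma(t)\to\infty$. If $\mu=\infty$, then $A_t\to0$ while $\E A_t=1$. So $\Gamma(t)\ge U(\ln y)\E(A_t-y)^+\to U(\ln y)$ for every $y\ge1$, and again $\Gamma(t)\to\infty$. By Theorem~\ref{thm:crit}(i), $X_n\to+\infty$ in probability.

When $\mu<\infty$, $X_n$ is the sum of the almost surely convergent sequence $\Psi_n/n-c_n$ and a deterministic sequence. So its limit in probability, finite or not, is an almost sure limit.

Finally, in case (i), Proposition~\ref{p:exp} gives uniform integrability of $e^{\theta X_n}$, for large $n$, when $-\lambda_-<\theta<\lambda_+$. Here we use that $c(\ln n)-\E\Psi_n/n$ is bounded, since both centerings give tightness. If $\theta<-\lambda_-$, then $\E e^{\theta X}\ge\E e^{\theta C(\V)}=\infty$ by Jensen's inequality. By \eqref{eq:fix}, $\E e^{\theta X}$ equals $pe^\theta\E e^{\theta X}$ plus a strictly positive term, so it is infinite if $\theta\ge\lambda_+$. In both cases Fatou's lemma gives $\E e^{\theta X_n}\to\infty$.
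\end{proof}

\section{From the tree to the ideal path length}\label{sec:transfer}

\subsection{A pathwise renewal theorem}

The following lemma is in the spirit of Nerman's strong law \cite{Ner}. Since mass is conserved, a first moment suffices.

\begin{lemma}\label{l:black}
If $\mu<\infty$, then almost surely, as $t\to\infty$,
\[
\tau(t):=\sum_{u\in R_{t/4}}L_u\one{S_u>t/2}\to0,\qquad \sup_{0\le h\le1}\bigl|(Y-U)(t+h)-(Y-U)(t)\bigr|\to0.
\]
In particular, $\Lambda:=\sup_{k\ge0}(Y(k)-Y(k-1))$ is almost surely finite.
\end{lemma}

\begin{proof}
For $2^k\le t\le2^{k+1}$, $\tau(t)$ is at most the total length of the nodes $vi$ with $S_v\le2^{k-1}$ and $S_{vi}-S_v>2^{k-2}$. This total has mean $U(2^{k-1})\P(\xi>2^{k-2})$, which is summable in $k$. So $\tau(t)\to0$.

Fix $h>0$, with $h=d$ if $d>0$, and let $t\to\infty$ in $h\mathbb N$. By \eqref{eq:var} and the Borel--Cantelli lemma, almost surely
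\[
Y(t+h)-Y(t)=\sum_{u\in R_{t/4}}L_u\bigl(U(t+h-S_u)-U(t-S_u)\bigr)+o(1).
\]
The brackets are at most $U(h)$, and tend to $h/\mu$ uniformly over $S_u\le t/2$. Thus $Y(t+h)-Y(t)\to h/\mu$. If $d=0$, we conclude by monotonicity, taking $h=1,\frac12,\frac13,\dots$. If $d>0$, then $Y-U$ is constant between multiples of $d$, and we have shown that its jumps tend to $0$.
\end{proof}

\subsection{The average path length}

Let $(n_i)$ be the cardinalities of the subtrees of the root of $T^n$. Set $Q_n=1-\sum_i(n_i/n)^2$ and $Q_\infty=1-\sum_iV_i^2$. Since $\E\sum_i(n_i/n-V_i)^2\to0$, we have $Q_n\to Q_\infty$ in probability. Also $\E Q_n>0$ for every $n\le\infty$, because $p<1$ and $s\ge1$. So we can fix $\kappa\in[\frac12,1)$ with $\E Q_n\ge1-\kappa$ for all $n\le\infty$.

Then $\E\sum_{|u|=k}n_u^2\le\kappa^kn^2$, so the height of $T^n$ is at least $k$ with probability at most $\kappa^kn^2$. As $\Psi_n/n$ is at most the height,
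\begin{equation}\label{eq:crude}
\E\Psi_n^2\le Kn^2\ln^2(n+1),\qquad \E e^{\theta\Psi_n/n}<\infty\quad\text{if }\kappa e^\theta<1.
\end{equation}
Let $M(n)=\E\Psi_n$, interpolated linearly on $[0,\infty)$. Note that $M=0$ on $[0,1]$. Put $a(x)=M(x)/x$ and $\beta(t)=a(e^t)-U(t)$.

\begin{lemma}\label{l:smooth}
For $x,y\ge0$ we have $|M(x)-M(y)|\le K|x-y|\ln(2+x+y)$. For a binomial variable $\zeta$ with mean $y>0$ we have $|\E M(\zeta)-M(y)|\le Kye^{-|\ln y|/3}$.
\end{lemma}

\begin{proof}
For $n>s$ we have $M(n)=n-s_0+\E\sum_iM(n_i)$. Adding one trial to the multinomial vector gives
\[
M(n+1)-M(n)=1+\E[M(n'+1)-M(n')],\qquad n'=s_1+\Bin(n-s_0-bs_1,e^{-\xi}).
\]
Here $n'\le n$. Also $\E n'\le\kappa n$, because $s_1\le\kappa bs_1$ and $\E e^{-\xi}\le\kappa$. So the chain $n\mapsto n'$ is still above $s$ after $k$ steps with probability at most $\kappa^kn$. It reaches $\{0,\dots,s\}$ in $O(\ln n)$ steps on average, which proves the first claim.

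If $y\le1$, then $M(y)=0$ and $\E M(\zeta)\le K\E[\zeta(\zeta-1)]\le Ky^2$. If $y>1$, the first claim and the Cauchy--Schwarz inequality bound the difference by $K\sqrt y\ln(2+y)\le Ky^{2/3}$.
\end{proof}

\begin{lemma}\label{l:beta}
The function $\beta$ is bounded and vanishes on $(-\infty,0)$. As $t\to\infty$, $\beta(t)=\varpi(t)+o(1)$, where $\varpi$ is $d$-periodic, constant if $d=0$, and zero if $\mu=\infty$.
\end{lemma}

\begin{proof}
Let $z(t)=a(e^t)-\E a(e^{t-\xi})$. This function is continuous and vanishes for $t\le0$. Solving the renewal equation gives $a(e^t)=\int z(t-x)\,dU(x)$.

Let $x=e^t$ be large, $n=\lfloor x\rfloor$ and $m=n-s_0-bs_1$. Recall that $s_1=0$ if $b=\infty$. The first part of Lemma~\ref{l:smooth} gives
\[
xz(t)=M(x)-\E\sum_iM(xV_i)=x+\E\sum_i\bigl(M(\Bin(m,V_i))-M(mV_i)\bigr)+O(\ln x).
\]
By the second part, $|z(t)-1|\le K(e^{-t/3}+\E e^{-|t-\xi|/3})$ for all $t\ge0$. The suprema of this bound over unit intervals are summable, whatever the law of $\xi$. So $z-\mathbf 1_{[0,\infty)}$ is directly Riemann integrable. Its convolution with $dU$ is $\beta$, and the key renewal theorem applies.
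\end{proof}

\subsection{The top and the fringe: Proof of Proposition~\ref{p:transfer}}

The first assertion is contained in Lemma~\ref{l:beta}. Let $t=\ln n$, $r=t/4$ and $N=|\mathcal T_r|$. By \eqref{eq:var}, $\E N^2\le Kn^{1/2}(1+t)^2$. We write $\approx$ for equality up to an error of $L^1$ norm $O(n^{-1/9})$.

For fixed $n$, we use a coupling with a multinomial scheme, of the kind used in \cite{BH,HIJ}. Given the split vectors, give the items independent paths from the root, each passing through $u$ with probability $L_u$. Let $\tilde n_u$ count the paths through $u$. Build $T^n$ from the root down. At each node, the items to be kept, or to be handed out $s_1$ to each child, are those with the smallest labels. Items handed out receive fresh paths, and all others follow their current path. This produces \eqref{eq:mult}. At most $(s+1)N$ items are stopped or diverted within $\mathcal T_r$. Hence
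\[
\Bigl|\sum_in_{ui}-\tilde n_u\Bigr|\le KN\quad(u\in\mathcal T_r),\qquad \sum_{u\in R_r}|n_u-\tilde n_u|\le KN.
\]
With $T_u$ the subtree at $u$, we have
\[
\Psi_n=\sum_{u\in\mathcal T_r}\sum_in_{ui}+\sum_{u\in R_r}\Psi(T_u).
\]

Since $\E[|\tilde n_u-nL_u|\mid\mathcal F_r]\le\sqrt n$, the first sum differs from $nY(r)$ by at most $K\E N^2+\sqrt n\,\E N$ in $L^1$.

Given $\mathcal F_r$ and the cardinalities on $R_r$, the $T_u$ are independent split trees. Also
\[
\E\sum_{u\in R_r}n_u^2\le2(n+n^2e^{-r})+K\E N^2\le Kn^{7/4}.
\]
It follows that
\[
\frac1n\sum_{u\in R_r}\Psi(T_u)\approx\frac1n\sum_{u\in R_r}M(n_u)\approx\frac1n\sum_{u\in R_r}M(\tilde n_u)\approx\frac1n\sum_{u\in R_r}\E[M(\tilde n_u)\mid\mathcal F_r].
\]
The first step is a variance bound using \eqref{eq:crude}, and the second uses Lemma~\ref{l:smooth}. For the third, changing one path changes $\sum M(\tilde n_u)$ by $O(\ln n)$, so its conditional variance is $O(n\ln^2n)$ by the Efron--Stein inequality. The last expression and $Y(r)$ are functions of the split vectors. So the resulting estimate for $\Psi_n$ does not depend on the coupling.

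Apply Lemma~\ref{l:smooth} to each $\tilde n_u$, and subtract the approximation of $Y(t)$ in \eqref{eq:var}. Since $X_n-(Y(t)-U(t))=\Psi_n/n-Y(t)-\beta(t)$, we obtain
\begin{equation}\label{eq:transfer}
|X_n-(Y(t)-U(t))|\le\eps_n+\sum_{u\in R_r}L_u\Bigl(|\beta(t-S_u)-\beta(t)|+Ke^{-|t-S_u|/3}\Bigr),
\end{equation}
where $\E\eps_n=O(n^{-1/9})$. The brackets are uniformly bounded.

If $\mu=\infty$, then by Lemma~\ref{l:beta} the brackets are uniformly small once $t$ and $|t-S_u|$ are large. For fixed $y$, $\E\sum_uL_u\one{|t-S_u|\le y}\to0$ by Blackwell's theorem. So the sum in \eqref{eq:transfer} tends to $0$ in $L^1$.

If $\mu<\infty$, the brackets tend to $0$ uniformly over $S_u\le t/2$, because $\varpi(t-S_u)=\varpi(t)$. By Lemma~\ref{l:black}, the sum tends to $0$ almost surely and in $L^1$. Along $n=k^{10}$, also $\eps_n\to0$ almost surely. In particular $\Psi_n=O(n\ln n)$ along this sequence, as $\Lambda<\infty$. For $k^{10}\le n\le(k+1)^{10}$, the monotonicity of $\Psi_n$ and Lemma~\ref{l:smooth} then give
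\[
X_{k^{10}}-O(k^{-1}\ln k)\le X_n\le X_{(k+1)^{10}}+O(k^{-1}\ln k).
\]
By Lemma~\ref{l:black}, the oscillation of $(Y-U)(\ln n)$ over this range tends to $0$. This gives almost sure convergence along all $n$.\qed

\section{Fluctuations of the ideal path length}\label{sec:fluct}

\subsection{Centering at the mean: Proof of Proposition~\ref{p:mean}}

By \eqref{eq:mart} and \eqref{eq:second},
\[
\E(Y(t)-U(t)-Z_t)^2\le\int_{[0,t]}e^{-x}\,\E(A_t-A_{t-x})^2\,dU(x)+U(t)\int_{(t,\infty)}e^{-x}\,dU(x).
\]
For fixed $x$, let $w(t)=U(t)-U(t-x)\in[0,U(x)]$. Then $A_t-A_{t-x}=\sum_iV_i(w(t)-w(t+\ln V_i))$. This is at most $U(x)$ in absolute value, and by Blackwell's theorem it tends to $0$ for $dU$-almost every $x$. Dominated convergence proves the first claim.

Let $\pi_t(x)=e^x\P(A_t>e^x)$. Then
\[
\E(A_t-e^x)^+=\int_x^\infty\pi_t,\qquad \Gamma(t)=\int_0^\infty U\pi_t,\qquad \int_0^\infty|\pi_t-\pi_{t'}|\le\eps.
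\]
For $t\ge0$, write $1-A_t=f_t(x,\V)+\E(A_t-e^x)^+-(A_t-e^x)^+$, where $f_t(x,\V)=\E[A_t\wedge e^x]-A_t\wedge e^x$. Taking $x=S_u$ and summing over $u$ gives
\[
I_t=\sum_uL_uf_t(S_u,\V_u)+\int_0^\infty(Y(x)-U(x))\pi_t(x)\,dx,
\]
which also holds for $t<0$. By \eqref{eq:second} and \eqref{eq:elem}, the difference of the first terms for $t$ and $t'$ has second moment at most
\[
\int e^{-x}\,\E(|A_t-A_{t'}|\wedge e^x)^2\,dU(x)\le K\eps.
\]
By \eqref{eq:var} and the Minkowski and Cauchy--Schwarz inequalities, the difference of the second terms has $L^2$ norm at most
\[
K\int_0^\infty\sqrt U\,|\pi_t-\pi_{t'}|\le K\sqrt{(\Gamma(t)+\Gamma(t'))\eps}.
\]
Finally, by subadditivity of the square root, \eqref{eq:first} and \eqref{eq:elem},
\begin{align*}
\E|J_t-J_{t'}|^{1/2}&\le\E\Bigl[|A_t-A_{t'}|^{1/2}\int e^{x/2}\one{e^x\le A_t+A_{t'}}\,dU(x)\Bigr]\\
&\le K\E\bigl[|A_t-A_{t'}|^{1/2}(A_t+A_{t'})^{1/2}\bigr]\le K\sqrt\eps.
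\end{align*}
This completes the proof.\qed

\subsection{Tightness: Proof of Proposition~\ref{p:tight}(i)}

\begin{lemma}\label{l:heavy}
Let the nodes carry random masses $w_u\ge0$ with $w_\varnothing=1$ and $\sum_iw_{ui}\le w_u$. Fix $\eta,\delta>0$. Call $u$ heavy if $w_u\ge\eta$, and good if $\sum_iw_{ui}^2\le(1-\delta)w_u^2$. Suppose that, when the splits of the heavy nodes are revealed in breadth-first order, each of them is good with conditional probability at least $1-q$. If $\theta>0$ and $qe^\theta<1$, then the number $N$ of heavy nodes satisfies $\E e^{\theta N}\le K(\theta,q,\delta,\eta)<\infty$.
\end{lemma}

\begin{proof}
The numbers $w_u^2-\sum_iw_{ui}^2$ are nonnegative and add up to at most $1$. So at most $1/(\delta\eta^2)$ heavy nodes are good. Hence $N$ is stochastically dominated by a sum of $1+\lfloor1/(\delta\eta^2)\rfloor$ independent geometric variables with success probability $1-q$.
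\end{proof}

Take $w_u=L_u$ and $q=\P(Q_\infty<\delta)$, which decreases to $p$ as $\delta\to0$. The lemma shows that
\[
F_t(\theta)=\theta^{-1}\ln\E e^{\theta Y(t)}
\]
is finite for $0<\theta<\lambda_+$. It is nondecreasing in $t$ and in $\theta$, and tends to $U(t)$ as $\theta\to0$.

For all $t,r\ge0$, monotonicity and \eqref{eq:branch} give $Y(t)\le Y(r)+\sum_{u\in R_r}L_uY_u(t)$. Given $\mathcal F_r$, the mean of $e^{\theta L_uY_u(t)}$ is $\exp(\theta L_uF_t(\theta L_u))\le\exp(\theta L_uF_t(\theta e^{-r}))$. As the $L_u$ add up to one,
\begin{equation}\label{eq:sub}
F_t(\theta)\le F_r(\theta)+F_t(\theta e^{-r}).
\end{equation}
For $\theta\le\lambda$, put $\omega(\theta)=\sup_t(F_t(\lambda)-F_t(\theta))$. Iterating \eqref{eq:sub} gives $\omega(\lambda e^{-kr})\le\sum_{i<k}F_r(\lambda e^{-ir})=kU(r)+o(k)$. Letting $k\to\infty$ and then $r\to\infty$, we get
\begin{equation}\label{eq:omega}
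\limsup_{\theta\to0}\frac{\omega(\theta)}{\ln(1/\theta)}\le\frac1\mu.
\end{equation}

Since $\E e^{\lambda W_t}=1$, convexity gives $\E(e^{\theta W_t^+}-1)\le\theta/\lambda$ and $\E W_t^+\le1/\lambda$. Also $\E e^{\theta W_t}\ge1-\theta\omega(\theta)$. Therefore
\[
\E(1-e^{-\theta W_t^-})=1-\E e^{\theta W_t}+\E(e^{\theta W_t^+}-1)\le\theta\bigl(\omega(\theta)+1/\lambda\bigr).
\]
Take $\theta=1/x$ and use $y\wedge1\le2(1-e^{-y})$. This gives $\E[|W_t|\wedge x]\le2\omega(1/x)+3/\lambda$, and \eqref{eq:omega} finishes the proof.\qed

\subsection{Almost sure convergence: Proof of Proposition~\ref{p:tight}(ii)}

We derive a linear equation for $Y$ whose only other random term converges. Subtracting the same equation for an independent copy removes the deterministic term, so the centering need not be known in advance.

For real $y$, define
\[
G(y)=\one{y\ge0}\sum_iV_i\one{-\ln V_i>y},\qquad H(y)=\int_{-\infty}^yG=\sum_iV_i\bigl((-\ln V_i)\wedge y^+\bigr).
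\]
Thus $H(\infty)=H$. Let $\ell=\lceil\ln^+H\rceil$. A subscript $u$ indicates that $\V_u$ is used. For $u\in\mathcal T_t$ we have $L_uH_u(t-S_u)=\sum_iL_{ui}(S_{ui}\wedge t)-L_uS_u$. Summing over $\mathcal T_t$ gives the first of the identities
\begin{equation}\label{eq:wald}
\sum_uL_uH_u(t-S_u)=t,\qquad \int\E H(t-x)\,dY(x)=\mu\,(Y*\rho)(t)\qquad(t\ge0).
\end{equation}
The second follows from Fubini's theorem. In it, $\rho(y)=\P(\xi>y)/\mu$ is a probability density on $[0,\infty)$, and $(Y*\rho)(t)=\int Y(t-y)\rho(y)\,dy$.

Give each node with $L_u>0$ the \emph{class} $\lceil S_u\rceil-\ell_u\in\mathbb Z$. A node of class $j$ has $L_uH_u\le e^{1-j}$. For $0\le t\le\infty$, set
\[
P_j(t)=\sum_{u\text{ of class }j}L_uH_u(t-S_u),\qquad
\widehat P_j(t)=\int\E\bigl[H(t-x);\,\ell=\lceil x\rceil-j\bigr]\,dY(x).
\]
Both are nondecreasing in $t$. By \eqref{eq:first}, $\E P_j(\infty)=\E\widehat P_j(\infty)\le\mu U(1)$.

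\begin{lemma}\label{l:class}
Almost surely, only finitely many nodes have class at most $0$, and
\[
\sum_{j\ge1}\sup_t|P_j(t)-\widehat P_j(t)|<\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:first} and \eqref{eq:elem}, the expected number of nodes of class at most $0$ is
\[
\E\int e^x\one{x\le\ell}\,dU(x)\le K\E e^\ell\le K(1+\mu).
\]
By \eqref{eq:second}, for each $t\le\infty$,
\begin{equation}\label{eq:Pj}
\E(P_j(t)-\widehat P_j(t))^2\le\int e^{-x}\,\E\bigl[H^2;\,\ell=\lceil x\rceil-j\bigr]\,dU(x)\le e^{1-j}\mu U(1).
\end{equation}
For $k-1<x\le k$ we have $G(y-x)\le\one{k-1<y<k}+G(y-k)$. So, for $t\le t'$,
\[
\widehat P_j(t')-\widehat P_j(t)\le\Lambda\int_t^{t'}\varphi_j,\qquad
\varphi_j(y)=\sum_{k\ge0}\E\bigl[\one{k-1<y<k}+G(y-k);\,\ell=k-j\bigr],
\]
with $\Lambda$ as in Lemma~\ref{l:black}. The function $\varphi_j$ is deterministic and $\int\varphi_j\le1+\mu$. Choose $0=t_0\le\dots\le t_{j^2}=\infty$ so that its integral between consecutive points is at most $(1+\mu)/j^2$. By monotonicity,
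\[
\sup_t|P_j(t)-\widehat P_j(t)|\le\max_i|P_j(t_i)-\widehat P_j(t_i)|+\Lambda(1+\mu)/j^2.
\]
By \eqref{eq:Pj}, the maximum has mean at most $Kj^2e^{-j/2}$. Both terms are thus almost surely summable in $j$.
\end{proof}

Choose $j_0\ge0$ with $\E[H;\ell>j_0]\le\mu/8$. For $x\ge0$, let
\[
g_t(x)=\E\bigl[H(t-x);\,\ell>\lceil x\rceil+j_0\bigr].
\]
This function is at most $\mu/8$, is nonincreasing in $x$, and vanishes for $x\ge t$. It increases with $t$ to a function $g_\infty$, and $g_\infty(x)\to0$ as $x\to\infty$. Summing $P_j-\widehat P_j$ over all $j$ and using \eqref{eq:wald}, we find
\begin{equation}\label{eq:linear}
t-\mu(Y*\rho)(t)=\Sigma(t)-\int g_t\,dY,\qquad
\Sigma=\sum_{j\ge-j_0}(P_j-\widehat P_j)+\sum_{j<-j_0}P_j.
\end{equation}
By Lemma~\ref{l:class}, $\Sigma(t)$ is almost surely bounded and converges as $t\to\infty$.

Let $(Y',\Sigma')$ be an independent copy of $(Y,\Sigma)$. Put $D=Y-Y'$ and $D^*(t)=\sup_{x\le t}|D(x)|<\infty$. From \eqref{eq:linear},
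\begin{equation}\label{eq:D}
\mu(D*\rho)(t)=\Sigma'(t)-\Sigma(t)+\int g_t\,dD.
\end{equation}
The integral is a finite sum. Since $g_t$ is nonincreasing, summation by parts gives
\begin{equation}\label{eq:abel}
\Bigl|\int g_t\,dD\Bigr|\le\frac\mu8D^*(t),\qquad \Bigl|\int_{(r,\infty)}g_t\,dD\Bigr|\le2g_\infty(r)D^*(t).
\end{equation}
Take $y_0$ with $\int_{y_0}^\infty\rho\le\frac18$. Then
\[
|D(t)-(D*\rho)(t)|\le\sup_{0\le y\le y_0}|D(t)-D(t-y)|+\tfrac14D^*(t),
\]
and the supremum is bounded in $t$ by Lemma~\ref{l:black}. With \eqref{eq:D} and \eqref{eq:abel}, this gives $|D(t)|\le K'+\frac38D^*(t)$ for all $t$, where $K'$ is a finite random variable. Hence $D$ is bounded.

The second bound in \eqref{eq:abel} now shows that $\int g_t\,dD$ converges, since its part on each $[0,r]$ does. By \eqref{eq:D}, $D*\rho$ converges. By Lemma~\ref{l:black} and dominated convergence, $D-D*\rho\to0$. So $D(t)$ converges almost surely.

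By Fubini's theorem, there is a realization $y$ of $Y'$ for which $Y(t)-y(t)$ converges almost surely. By part (i), $c-y$ is bounded. By \eqref{eq:sub}, $\sup_t(F_t(\theta)-c(t))<\infty$ for $\lambda<\theta<\lambda_+$. Thus $e^{\lambda(Y(t)-y(t))}$ is uniformly integrable. So $c(t)-y(t)$ converges, and hence so does $W_t$.\qed

\subsection{Infinite mean: Proof of Proposition~\ref{p:counter}}

The idea is that the fluctuations of $Y(t)$ copy those of $Y(\alpha\ln t)$. So $Y$ converges, after centering, along each tower of exponentials, and the limit keeps a trace of the point where the tower starts.

The sequence $\P(\nu>k)$ has generating function $(1-z)^{\alpha-1}$. The masses of $dU$ at the points $k\ln2$ have generating function $(1-z)^{-\alpha}$, so they are of order $(1+k)^{\alpha-1}$. Thus $\mu=\infty$ and, for $t\ge1$,
\[
\P(\xi>t)\asymp t^{-\alpha},\qquad U(t)\asymp t^\alpha,\qquad A_t=U(t)-U(t-\xi)\le Kt^{\alpha-1}\xi.
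\]
For the last bound, treat $\xi\le t/2$ and $\xi>t/2$ separately. Since $\E[\xi\wedge y]\le Ky^{1-\alpha}$, it follows that $\E[A_t\wedge y]\le K(y/t^\alpha)^{1-\alpha}$.

Let $t_0$ be large, and put $t_{k+1}=e^{t_k/\alpha}$. With $r=t_k$ and $t=t_{k+1}$, \eqref{eq:mart} reads
\[
Y(t_{k+1})-U(t_{k+1})=Y(t_k)-\zeta_k+\chi_k,
\]
where
\[
\zeta_k=\sum_{S_u\le r}L_uA_{t-S_u}(\V_u)\ge0,\qquad \chi_k=\sum_{r<S_u\le t}L_u\bigl(1-A_{t-S_u}(\V_u)\bigr).
\]
As $t^\alpha=e^r$ and $r\le t/2$, \eqref{eq:first} and \eqref{eq:second} give
\begin{align*}
\E[\zeta_k\wedge1]&\le\int_{[0,r]}\E[A_{t-x}\wedge e^x]\,dU(x)\le K\int_{[0,r]}e^{-(1-\alpha)(r-x)}\,dU(x)\le Kr^{\alpha-1},\\
\E\chi_k^2&\le U(t)\int_{(r,\infty)}e^{-x}\,dU(x)\le Kr^{\alpha-1}.
\end{align*}
So $\zeta=\sum_k\zeta_k$ and $\chi=\sum_k\chi_k$ converge almost surely, and $\E[\zeta\wedge1]+\E\chi^2\to0$ as $t_0\to\infty$. Moreover,
\[
Y(t_k)-\sum_{i=1}^kU(t_i)\to Y^*:=Y(t_0)-\zeta+\chi.
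\]

Put $x=U(t_0)$. Since $\Var Y(t_0)\le Kx$, we have $\P(Y^*\ge x/2)\ge\frac12$ for large $t_0$. On the other hand, $Y(t_0)=1$ if the entropy at the root exceeds $t_0$. Hence, for large $t_0$,
\[
\P(Y^*\le x/4)\ge\P(\xi>t_0)-\P(\chi>x/4-1)\ge\P(\xi>t_0)-Kx^{-2}\ge\frac1{Kx}.
\]

Suppose that $Y(t)-y(t)$ converges in distribution, and let $\Delta$ be the difference of two independent copies of the limit. For every large $t_0$, $\Delta$ has the law of the difference of two independent copies of $Y^*$. Therefore $\P(|\Delta|\ge x/4)\ge1/(Kx)$ at $x=U(t_0)$. The jumps of $U$ are at most $1$, so such a bound holds for all large $x$. Integrating gives $\E[|\Delta|\wedge x]\ge K^{-1}\ln x$ for large $x$.

But $\Delta$ is also the limit in distribution of the difference of two independent copies of $W_t$. By Proposition~\ref{p:tight}(i), $\E[|\Delta|\wedge x]=o(\ln x)$. This is a contradiction.\qed

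\section{Exponential moments}\label{sec:exp}

\subsection{The right tail: Proof of Proposition~\ref{p:exp}(i)}

Let $f_n(\theta)=\theta^{-1}\ln\E e^{\theta\Psi_n/n}\ge0$. Given $\theta<\lambda_+$, fix $\theta_0\in(0,\theta)$ with $\kappa e^{2\theta_0}<1$. By \eqref{eq:crude}, $f_n^*=\max_{m\le n}f_m(\theta_0)$ is finite.

For $\theta'>\theta_0$, call $u$ heavy if $n_u/n\ge\theta_0/\theta'$, and let $N$ count the heavy nodes. Then $\Psi_n\le nN+\sum\Psi(T_u)$, where the sum is over the nonheavy children of heavy nodes. Conditioning as in the proof of \eqref{eq:sub} gives
\begin{equation}\label{eq:fn}
f_n(\theta')\le\frac1{\theta'}\ln\E e^{\theta'N}+f_n^*.
\end{equation}
We bound the first term by Lemma~\ref{l:heavy}, with $w_u=n_u/n$, in two cases.

For $\theta'=\theta$, choose $\delta$ with $e^\theta\P(Q_\infty\le\delta)<1$. The heavy nodes have cardinality at least $n\theta_0/\theta$, and $Q_m\to Q_\infty$ in probability. So the lemma applies for large $n$, and $f_n(\theta)\le K+f_n^*$.

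For $\theta'=2\theta_0$, Markov's inequality gives $\P(Q_m<\delta)\le\kappa/(1-\delta)$ for all $m$. With $\delta$ small, we get $f_n(2\theta_0)\le K+f_n^*$ for all $n$.

Now choose $m\le n$ with $f_m(\theta_0)=f_n^*$. Then $f_m(2\theta_0)\le K+f_m(\theta_0)$. The Paley--Zygmund inequality, applied to $e^{\theta_0\Psi_m/m}$, yields
\[
\P\bigl(\Psi_m/m\ge f_n^*-\theta_0^{-1}\ln2\bigr)\ge1/K.
\]
By Propositions~\ref{p:transfer} and~\ref{p:tight}, the sequence $\Psi_m/m-c(\ln m)$ is tight. Hence $f_n^*\le c(\ln m)+K\le c(\ln n)+K$. Thus $f_n(\theta)\le c(\ln n)+K$ for large $n$.\qed

\subsection{The left tail: Proof of Proposition~\ref{p:exp}(ii)}

We adapt an argument of R\"osler \cite{Ros}. For $n>s$, consider the centered toll
\[
C_n=\E[X_n\mid\V_\varnothing,(n_i)]=1-\frac{s_0}n(1+a(n))-\sum_i\frac{n_i}n\bigl(a(n)-a(n_i)\bigr).
\]
The $L^1$ convergence in Theorem~\ref{thm:main}(i) was obtained without Proposition~\ref{p:exp}. It implies that $C_n\to C_\infty:=C(\V_\varnothing)$ in $L^1$.

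Let $\widehat H_n=\sum_i(n_i/n)\ln(n/n_i)$. By Lemma~\ref{l:beta}, $a(n)-a(n_i)$ lies between $-K$ and $U(\ln(n/n_i))+K$. So, for each $\eps>0$,
\[
-K\le-C_n\le(1+\eps)\widehat H_n/\mu+K_\eps.
\]
If $b<\infty$, then $\widehat H_n$ is bounded. If $b=\infty$, then $s_1=0$, and concavity gives $\E[\widehat H_n\mid\V]\le H+1$. Moving one item changes $\widehat H_n$ by $O(n^{-1}\ln n)$. The bounded differences inequality therefore gives $\E[e^{v\widehat H_n}\mid\V]\le K_ve^{vH}$ for each $v>0$. In both cases,
\begin{equation}\label{eq:Cn}
\sup_{n>s}\E e^{\theta'|C_n|}<\infty\qquad\text{for some }\theta'>\theta.
\end{equation}

We claim that there is $k$ such that
\begin{equation}\label{eq:ros}
\E\exp(-vC_n-kv^2Q_n)\le1\qquad\text{for all }n>s\text{ and }0\le v\le\theta.
\end{equation}
In this range, $\E e^{-vC_n}\le1+K_1v^2$ by \eqref{eq:Cn}, and $\E[e^{-vC_n}Q_n]\ge2/K_2$ because $C_n\le K$. For $y\ge0$, convexity gives $e^{-yQ_n}\le1-\frac12(y\wedge1)Q_n$. So the left side of \eqref{eq:ros} is at most $1+K_1v^2-(kv^2\wedge1)/K_2$. This is at most $1$ if $k\ge K_1K_2$ and $v\le v_0:=(K_1K_2)^{-1/2}$.

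For $v_0\le v\le\theta$, the left side is at most $\Xi_n(k)=\E\exp(\theta C_n^--kv_0^2Q_n)$. For $s<n\le\infty$ we have $C_n=1$ on $\{Q_n=0\}$. So $\Xi_n(k)$ decreases to $\P(Q_n=0)\le\kappa$ as $k\to\infty$. For fixed $k$, \eqref{eq:Cn} gives $\Xi_n(k)\to\Xi_\infty(k)$. Hence one value of $k$ works for all large $n$, and a larger one works for all $n$. This proves \eqref{eq:ros}.

Let $C^u$ be the toll of the subtree $T_u$, with $C^u=0$ if $n_u\le s$. By telescoping, $X_n=\sum_u(n_u/n)C^u$. By \eqref{eq:ros}, with $v=\theta n_u/n$ at node $u$, the sequence
\[
\exp\Bigl(-\theta\sum_{|u|<j}\frac{n_u}nC^u+k\theta^2\sum_{|u|=j}\frac{n_u^2}{n^2}\Bigr),\qquad j\ge0,
\]
is a supermartingale. Fatou's lemma gives $\E e^{-\theta X_n}\le e^{k\theta^2}$.\qed

\section{Extensions and concluding remarks}\label{sec:concl}

\subsection{Beyond multinomial partitions}

Broutin and Holmgren \cite[Section~5.2]{BH} suggest that their theorem should persist if \eqref{eq:mult} is replaced by convergence in distribution of $(n_i/n)$ to $\V$, at least when $s_0>0$. This is not so without a further assumption, even for bounded degree.

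Take $b=3$, $s=2$ and $s_0=1$. For $k\ge1$, let $\iota$ be uniform on $\{0,\dots,k-1\}$ and let $\iota'=k-1-\iota$. Split as follows, using a fair coin in the last line:
\begin{align*}
3k&\mapsto(3\iota,\,3\iota',\,2),\\
3k+1&\mapsto(3\iota+1,\,3\iota'+1,\,1),\\
3k+2&\mapsto(3\iota+3,\,3\iota',\,1)\quad\text{or}\quad(3\iota+1,\,3\iota'+1,\,2).
\end{align*}
The proportions converge to $(V,1-V,0)$ with $V$ uniform on $[0,1]$. Let $\Pi_k$ be the path length of a random binary search tree with $k$ nodes. By induction, $\Psi_{3k}\eqd3\Pi_k+2k$ and $\Psi_{3k+1}\eqd3\Pi_k+3k$. Up to an error $O(\ln k)$ in $L^1$, $\Psi_{3k+2}$ is an equal mixture of these two.

Let $X$ have the Quicksort law \cite{Reg,Ros}. Then $X_n\to X$ in distribution along $n\equiv0,1\pmod 3$. Along $n\equiv2\pmod 3$, the limit is $X\pm\frac16$ with an independent fair sign. The two limits have different variances, so $X_n$ has no limit law. What fails here is the smoothness of the mean in Lemma~\ref{l:smooth}.

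\subsection{Remaining questions}

When $\P(H=\infty)>0$, Theorem~\ref{thm:crit} decides tightness and convergence in probability of $X_n$, but we have no exact criterion for convergence in distribution alone. When $\mu=\infty$, Theorem~\ref{thm:SH}(iii) shows that a convergent centering need not exist, but we do not characterize the split vectors for which it does. Finally, Theorem~\ref{thm:main} leaves open the convergence of $\E e^{\theta X_n}$ at the single point $\theta=-\lambda_-$, when $0<\lambda_-<\infty$.

\end{document}
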